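# Quasisymmetric classification of Fibonacci maps of arbitrary critical order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two $C^2$ Fibonacci unimodal maps with only repelling cycles, of real critical orders $\ell,\tilde\ell>1$, are quasisymmetrically conjugate if and only if $\ell=\tilde\ell$ or both orders exceed $2$. This extends Lyubich's theorem for $\ell=\tilde\ell=2$ and answers a question of Clark and van Strien. The same classification holds, with threshold $p$ in place of $2$, when the cutting times satisfy $S_n=S_{n-1}+S_{n-p}$. The proof uses only real methods.

## 1. Introduction

Let $I=[-1,1]$ and let $\ell>1$ be real. Denote by $\mathcal U_\ell$ the class of $C^1$ maps $f:I\to I$ with $f(\pm1)=-1$ such that:

- $f$ is $C^2$ and $f'\ne0$ on $I\setminus\{0\}$;
- $f(x)=f(0)-|\phi(x)|^\ell$ near $0$, where $\phi$ is a $C^2$ diffeomorphism with $\phi(0)=0$;
- all periodic orbits are hyperbolic repelling.

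Put $z_{-1}=1$. The *cutting time* $S_n$ is the least $j\ge1$ with $0\in f^j((0,z_{n-1}))$, and $z_n$ is the unique point of $(0,z_{n-1})$ with $f^{S_n}(z_n)=0$. For an integer $p\geq2$, we say that $f$ has *type $p$* if
$$S_n=S_{n-1}+S_{n-p}\qquad\text{for all large }n.$$
*Fibonacci maps* have cutting times $1,2,3,5,8,\dots$, so they have type $2$. By kneading theory, maps in these classes with the same cutting times are topologically conjugate, and every type occurs in each family $x\mapsto a(1-|x|^\ell)-1$.

An increasing homeomorphism $h$ of $I$ is *quasisymmetric* (qs) if the ratios $\frac{h(x+r)-h(x)}{h(x)-h(x-r)}$ are bounded away from $0$ and $\infty$.

### Previous results

Lyubich [L] proved that $C^2$ Fibonacci maps of order $2$ are qs conjugate. Kozlovski, Shen and van Strien [KSS] proved rigidity for real polynomials whose critical points are real and of even order.

The most general theorem is that of Clark and van Strien [CS]. It allows arbitrary combinatorics, but requires $C^3$ smoothness, **integer** critical orders, and **equal** orders for the two maps. In [CS, §1.3(i)] they note that Fibonacci polynomials of degrees $2$ and $d\ge4$ are not qs conjugate. They also state that it is not known whether Fibonacci polynomials of different large degrees are qs conjugate.

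Real methods allowing non-integer and unequal orders were known for Feigenbaum maps (Jiang [J]) and for multicritical circle maps (Estevez and de Faria [EF]).

### New results

**Theorem A.** *Let $f\in\mathcal U_\ell$ and $\tilde f\in\mathcal U_{\tilde\ell}$ be maps of type $p\ge2$, conjugate by a homeomorphism $h$. The following are equivalent:*

1. *$h$ is quasisymmetric on $I$;*
2. *$h$ and $h^{-1}$ are Hölder continuous;*
3. *$\ell=\tilde\ell$ or $\min(\ell,\tilde\ell)>p$.*

Thus Fibonacci maps form one qs class for each $\ell\in(1,2]$, and one further class containing all orders $\ell>2$. In particular, **the real Fibonacci polynomials $x^d+c_d$ with $d=4,6,8,\dots$ are all qs conjugate on their intervals of bounded orbits.** This answers the question in [CS].

As another consequence, a map with an absolutely continuous invariant probability can be qs conjugate to a map with a wild attractor. Take Fibonacci maps from the above families with $\ell$ slightly above $2$ [KN] and $\tilde\ell$ large [BKNS].

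The threshold in Theorem A comes from the following scaling law. We write $\asymp$ for equality up to bounded positive factors.

**Theorem B.** *Let $f\in\mathcal U_\ell$ have type $p$, and put $a_n=\log(z_{n-1}/z_n)$. As $n\to\infty$,*
$$a_n\asymp\begin{cases}1,&\ell>p,\\ n,&\ell=p,\\ \theta^n,&\ell<p,\end{cases}$$
*where, in the last case, $\theta>1$ is the solution of $\sum_{i=p-1}^{2p-2}\theta^{-i}=\ell$.*

For $p=2$, the transition from decaying to bounded geometry is known, under various smoothness assumptions, from [LM, KN, BKNS, S]. The points $u_n$, the induced map and Lemma 3 below adapt constructions of [KN, BKNS] to general $p$.

To prove Theorem A we work in the coordinate $\log|x|$. There the dynamics acts, up to a bounded error, as a substitution of tiles with expansion factor $\ell$. Together with Theorem B, this makes $h$ a quasi-isometry in that coordinate when condition 3 holds. We then use expansion to pass from quasi-isometry to quasisymmetry. This last step does not need bounded geometry.

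## 2. Preliminaries

After a $C^2$ change of coordinate, we may assume that
$$f(x)=f(0)-b|x|^\ell\quad\text{near }0,\qquad b>0,$$
and similarly for $\tilde f$. The conjugacy $h$ is then increasing, and odd near $0$. The positive constants $c,C$ depend on the maps and may change from line to line. Statements indexed by $n$ are for sufficiently large $n$ unless noted otherwise.

We use two classical facts about $f\in\mathcal U_\ell$.

**No homtervals.** There is no interval on which all iterates of $f$ are monotone. This follows from the absence of wandering intervals [MS, Ch. IV; SV] and of non-repelling cycles. Hence $z_n\to0$. Also, by compactness, if $f^k$ is monotone on $T$ and $|f^kT|$ is small, then $\max_{i\le k}|f^iT|$ is small, uniformly in $k$.

**Mañé's theorem** [MS, §III.5]. For every neighbourhood $V$ of $0$ there are $c>0$ and $\Lambda>1$ such that $|Df^m(x)|\ge c\Lambda^m$ whenever $x,\dots,f^{m-1}x\notin V$.

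For intervals $J\Subset T$, let $L,R$ be the left and right components of $T\setminus J$, and put
$$B(J,T)=\frac{|J||T|}{|L||R|}.$$
The *distortion* of $G$ on $J$ is $\sup_{x,y\in J}|G'(x)/G'(y)|$. We include a proof of the following form of the standard distortion estimates.

**Lemma 1.** *There is a bounded nondecreasing function $\omega$ with $\omega(0+)=0$ such that, whenever $f^k$ is a diffeomorphism on an open interval $T\Supset J$:*

*(a)* $\displaystyle\log\frac{B(f^kJ,f^kT)}{B(J,T)}\ge-\sum_{i<k}\omega(|f^iT|)\min\{|f^i(L\cup J)|,|f^i(J\cup R)|\}$.

*(b) If $|f^kL|,|f^kR|\ge\tau|f^kJ|$, the distortion of $f^k$ on $J$ is at most $(1+1/\tau)^2\exp(C\sum_{i<k}|f^iJ|)$.*

*Proof.* Write $G[x,y]=|G(x)-G(y)|/|x-y|$. On each side of $0$ we have $f(x)=\chi(|x|^\ell)$, where $\chi$ is a $C^2$ diffeomorphism defined on $[0,1]$. The power map has negative Schwarzian derivative, so it does not decrease $B$.

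The function $\Phi(x,y)=\log\chi[x,y]$ is symmetric and $C^1$. For a configuration with endpoints $x_1<x_2<x_3<x_4$, the map $\chi$ changes $\log B$ by
$$\int_{x_1}^{x_3}\big(\partial_1\Phi(t,x_2)-\partial_1\Phi(t,x_4)\big)\,dt.$$
There is a symmetric formula with an integral over $[x_2,x_4]$. Summing along the orbit gives (a).

For (b), let $G=f^k$ and $\Sigma=\sum_{i<k}|f^iJ|$. Take $x<y$ in $J$, and let $w$ be the right endpoint of $T$. Apply (a) to $(x,x+\delta,y,w)$ and $(x,y-\delta,y,w)$, and let $\delta\to0$:
$$\frac{G[x,y]\,G[x,w]}{|G'(x)|\,G[y,w]}\ge e^{-C\Sigma},\qquad \frac{|G'(y)|\,G[x,w]}{G[x,y]\,G[y,w]}\ge e^{-C\Sigma}.$$
Since $G[x,w]/G[y,w]\le1+1/\tau$, multiplying these bounds $|G'(x)/G'(y)|$. The left endpoint of $T$ gives the reverse bound. ∎

## 3. Combinatorics

Let $f$ have type $p$, and put $d_n=|f^{S_n}(0)|$. The interval between $0$ and $f^{S_n}(0)$ equals $f^{S_n}((0,z_n))$. It therefore first covers $0$ after $S_{n+1}-S_n=S_{n+1-p}$ iterates. Since $0$ is not periodic,
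$$z_{n+1-p}<d_n<z_{n-p}.\tag{1}$$
In particular $d_n$ decreases to $0$, and $f(0)<1$.

Let $g_n=\pm f^{S_n}$, with the sign chosen so that $g_n(0)=-d_n$. Then $g_n$ increases on $[0,z_{n-1}]$, and
$$g_{n+1}=-g_{n+1-p}\circ(-g_n)\quad\text{on }[0,z_n].\tag{2}$$
Evaluating at $0,z_{n+1},z_n$ and shifting indices gives
$$g_n(d_{n+p-1})=d_{n+p},\qquad g_n(z_{n+1})=-z_{n+1-p},\qquad g_n(z_{n-1})=d_{n-p}.$$

We now choose points $u_n\in(z_n,z_{n-1})$. For $p-1$ consecutive large indices, let $u_n$ be a fixed point of $g_n$ in this interval. One exists because $g_n(z_n)=0$ and $d_{n-p}>z_{n-1}$. Define the later points by $g_n(u_{n+1})=-u_{n+2-p}$.

Each $u_n$ has a finite forward orbit that avoids $0$. By (2), $g_n(u_n)=u_{n+2-2p}$ for large $n$. This exceeds $d_{n+p}$, so $u_n>d_{n+p-1}$. We obtain the following table, in which both rows increase:
$$\begin{array}{c|ccccccc}
x&0&z_{n+1}&u_{n+1}&z_n&d_{n+p-1}&u_n&z_{n-1}\\ \hline
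g_n(x)&-d_n&-z_{n+1-p}&-u_{n+2-p}&0&d_{n+p}&u_{n+2-2p}&d_{n-p}
\end{array}\tag{3}$$

Put $U_n=[-u_n,u_n]$. Write $g_n(x)=\psi_n(|x|^\ell)$, where $\psi_n(t)=\pm f^{S_n-1}(f(0)-bt)$.

**Lemma 2.**

*(a) If $x\in U_n$ and $0<j<S_n$, then $|f^jx|\ge u_{n-1}$.*

*(b) The orbit of $u_n$ never returns to $U_n$.*

*(c) $\psi_n$ maps an interval $T_n=(-w_n,z_{n-1}^\ell)$ diffeomorphically onto $(-d_{n-2p},d_{n-p})$.*

*(d) The intervals $f^i(f(0)-bT_n)$, $0\le i<S_n$, have bounded total length, and their maximal length tends to $0$.*

*Proof.* Write $k=n+1-p$.

(a) Let $m_n>0$ be the minimum of $|f^jx|$ over the stated $x$ and $j$. By (3), $|g_n|(U_{n+1})=[u_{k+1},d_n]\subset U_k$. Hence $m_{n+1}\ge\min(m_n,u_{k+1},m_k)$. Since $k+1\le n$, induction gives $m_n\ge\min(\delta,u_{n-1})$ for a fixed $\delta>0$.

(b) By (a) and (3), the orbit of $u_n$ reaches $\pm u_{n+2-2p}$ without returning to $U_n$. Repeat this until the index falls in a fixed finite set. The remaining orbit then lies in a fixed finite set that avoids $0$.

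(c) Let $(-w_n,0]$ be the maximal interval of this form on which $\psi_n$ is defined and $\psi_n'>0$. Put $e_n=-\psi_n(-w_n)$. We have $\psi_{n+1}=\pm f^{S_k}\circ\psi_n$, and the negative critical point of $f^{S_k}$ nearest to $0$ is $-z_{n-p}$.

If $e_n<z_{n-p}$, then $w_{n+1}=w_n$. This cannot hold for all large $n$, since there are no homtervals. If $e_n\ge z_{n-p}$, then $e_{n+1}=d_{n+1-2p}>z_{n+1-p}$. So the second alternative eventually occurs and then persists.

(d) The last of these intervals lies in $U_{n+1-3p}$. By (a), visits of an orbit to that set are at least $S_{n+1-3p}$ iterates apart. Since $S_{m+1}\le2S_m$ for large $m$, each point lies in at most $1+2^{3p}$ of the intervals. The second assertion follows from the absence of homtervals. ∎

By Lemmas 1 and 2, there are $\varepsilon_n\to0$ such that
$$B(J,T)\le e^{\varepsilon_n}B(\psi_nJ,\psi_nT)\qquad(J\Subset T\subset T_n).\tag{4}$$

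## 4. Real bounds

Put $q_n=d_{n+p}/d_n$ and $\beta=0.26$.

**Lemma 3.** *For large $n$, $q_n^\ell<\beta$.*

*Proof.* Let
$$y_n=q_n^\ell,\qquad\alpha=(d_{n+1}/d_n)^\ell,\qquad\alpha'=(d_{n+p}/d_{n+p-1})^\ell.$$
Then $y_n\le\alpha\alpha'$, since $p\ge2$.

Take $T=(-w_n,z_n^\ell)$ and $J=[0,d_{n+p}^\ell]$. Since $z_n<d_{n+p-1}$, we have $B(J,T)\ge\alpha'/(1-\alpha')$. The map $|\psi_n|^\ell$ sends $T$ onto $(0,d_{n-2p}^\ell)$. It sends $J$ into $[d_{n+1}^\ell,d_n^\ell]$, because $d_{n+p}<u_{n+1}$ and $u_{n+2-p}>d_{n+1}$. The power map does not decrease $B$, so (4) gives
$$\frac{\alpha'}{1-\alpha'}\le e^{\varepsilon_n}\frac{1-\alpha}{\alpha\,(1-y_{n-p}y_{n-2p})}.$$
Using $(1-\alpha)(1-\alpha')\le(1-\sqrt{\alpha\alpha'})^2$, we obtain
$$y_n\le\Big(1+e^{-\varepsilon_n/2}\sqrt{1-y_{n-p}y_{n-2p}}\Big)^{-2}.$$

For all $t<1$ close to $1$ we have $(1+\frac12\sqrt{1-t^2})^{-2}\le t$. Choose such a $t$ bounding $2p$ consecutive terms $y_n$ of large index. By induction it bounds all later terms. Hence $y=\limsup y_n$ satisfies $y<1$ and $y(1+\sqrt{1-y^2})^2\le1$.

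The function $t(1+\sqrt{1-t^2})^2$ is log-concave, equals $1$ at $t=1$, and exceeds $1.004$ at $t=\beta$. It therefore exceeds $1$ on $[\beta,1)$, so $y<\beta$. ∎

**Lemma 4.** *There are $\lambda<1$ and $\eta_0\in(0,\frac12)$ such that:*

*(a) $d_n\asymp z_{n+1-p}$ and $c\,z_{n-1}\le u_n\le\lambda z_{n-1}$.*

*(b) The interval $[0,(1+\eta_0)^\ell u_n^\ell]$ lies in $T_n$, and on it*
$$\psi_n'\asymp d_n/z_n^\ell,\qquad|\log\psi_n'(s)-\log\psi_n'(t)|\le C|s-t|/u_n^\ell.$$

*Proof.* (a) The map $\psi_n$ sends $[0,d_{n+p-1}^\ell]$ onto $[-d_n,d_{n+p}]$. By Lemmas 1–3, it does so with bounded distortion. Since $\psi_n(z_n^\ell)=0$, we get $z_n\asymp d_{n+p-1}$.

Put $v_n=u_{n+1}/z_n$ and $k=n+1-p$. Bounded distortion and (3) give
$$1-v_n^\ell\asymp\frac{u_{k+1}}{d_n}\ge c\,v_k,\qquad v_n^\ell\asymp1-\frac{u_{k+1}}{d_n}\ge1-v_k\ge\frac{1-v_k^\ell}{\ell}.$$
Thus $v_n^\ell\ge c\,v_{n+2-2p}$. As $\ell>1$, induction bounds $v_n$ away from $0$. The first estimate then bounds it away from $1$.

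(b) Let $P=\psi_n^{-1}[-d_n,\frac{1+\lambda}{2}d_{n-p}]\subset T_n$. By Lemmas 1–3, $\psi_n$ has bounded distortion on $P$, so $\psi_n'\asymp d_n/z_n^\ell$ there. Since $\psi_n(u_n^\ell)=u_{n+2-2p}<\lambda d_{n-p}$, the interval $P$ contains $[0,(1+\eta_0)^\ell u_n^\ell]$ for a fixed $\eta_0$.

For $J\subset P$, write $J^i=f^i(f(0)-bJ)$. The same lemmas bound the distortion of $f^{S_n-1-i}$ on $P^i$. Hence $|J^i|/|P^i|\asymp|J|/|P|$, and $\sum_i|J^i|\le C|J|/|P|$. Now apply Lemma 1(b) to $J$, with $1/\tau\le C|J|/|P|$. ∎

In particular,
$$g_n(x)+d_n\asymp xg_n'(x)\asymp d_n(x/z_n)^\ell\qquad(0<x\le u_n).\tag{5}$$

For an interval $J\subset I\setminus\{0\}$, let $|J|_*=\int_Jdx/|x|$. Call $Z_n=[z_n,z_{n-1}]$, $n\ge0$, a *tile*. Then $|Z_n|_*=a_n$, and $a_n\ge\log(1/\lambda)$ for large $n$. Put
$$W_n=\{n+2-2p,\dots,n+1-p\}.$$
This is a set of $p$ indices, all smaller than $n$. For $x\in Z_n$, let $\pi_n(x)$ be the point of
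$$[z_{n+1-p},z_{n+1-2p}]=\bigcup_{j\in W_n}Z_j$$
nearest to $g_n(x)$. By (1) and (3), $\pi_n$ is continuous, nondecreasing and onto this interval.

**Lemma 5.** *For every interval $J\subset Z_n$, we have $\big||\pi_nJ|_*-\ell|J|_*\big|\le C$. In particular,*
$$\Big|\ell a_n-\sum_{j\in W_n}a_j\Big|\le C.\tag{6}$$

*Proof.* It suffices to show that $\pi_n(x)\asymp d_n(x/z_n)^\ell$. On $[z_n,u_n]$ we have $\pi_n=\max(g_n,z_{n+1-p})\asymp g_n+d_n$, so (5) applies. On $[u_n,z_{n-1}]$, Lemma 4(a) gives $x\asymp u_n$ and $\pi_n(x)\asymp u_{n+2-2p}=\pi_n(u_n)$. ∎

## 5. Proof of Theorem B

By (6), $a_n\le(p/\ell)\max_{j<n}a_j+C$. Hence $a_n\asymp1$ if $\ell>p$, and $a_n\le Cn$ if $\ell=p$. The lower bounds need a sharper estimate than (6).

**Lemma 6.** *If $\ell\le p$, then $a_n\ge cn$.*

*Proof.* Put $s_n=z_n/d_{n+p-1}\in[c,1)$. Inequality (4) remains true with $B$ replaced by $B/(1+B)$. We use it in this form twice.

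First apply it to $\psi_n$, with $T=(0,z_{n-1}^\ell)$ and $J=[z_n^\ell,d_{n+p-1}^\ell]$. The images are $(-d_n,d_{n-p})$ and $[0,d_{n+p}]$. Using $B(J,T)\ge|J|/|L|$, we get
$$1-s_n^\ell\le e^{\varepsilon_n}q_n\frac{1+q_{n-p}}{1+q_n}.$$

Next put $j=n+p-1$ and apply it to $\psi_j$, with $T=(-w_j,z_j^\ell)$ and $J=[0,z_{j+1}^\ell]$. The images are $(-d_{j-2p},0)$ and $[-d_j,-z_n]$. Using $B(J,T)\ge|J|/|R|$ and $d_j/d_{j-2p}\le\beta^{2/\ell}$, we get
$$\Big(\frac{z_{j+1}}{z_j}\Big)^\ell\le e^{\varepsilon_j}\frac{1-s_n}{1-\beta^{2/\ell}s_n}.$$

Together these give
$$\Big(\frac{z_{n+p}}{z_{n+p-1}}\Big)^\ell\le(1+o(1))\,\Gamma(s_n)\,q_n\frac{1+q_{n-p}}{1+q_n},\qquad\Gamma(s)=\frac{1-s}{(1-s^\ell)(1-\beta^{2/\ell}s)}.\tag{7}$$

We claim that $\limsup\Gamma(s_n)q_n^{1-\ell/p}<1$. Note that
$$(1+v)(1-\beta v)\ge1+0.48\,v\qquad(0\le v\le1).$$

Suppose $\ell\ge2$, and put $v=s^{\ell/2}$. The function $(1-t^{\ell/2})/(1-t)$ is nondecreasing on $(0,1)$, so
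$$\frac{1-s}{1-\beta^{2/\ell}s}\le\frac{1-v}{1-\beta v},\qquad\text{and hence}\qquad\Gamma(s)\le\frac1{1+0.48\,v}.$$
The claim follows, since $s_n\ge c$ and $q_n^{1-\ell/p}\le1$.

Suppose $\ell<2$. Log-concavity of $t\mapsto1-s^t$ gives $1-s^\ell\ge(1-s)(1+s)^{\ell-1}$. Also $\beta^{2/\ell}\le\beta$. Therefore
$$\Gamma(s)\le\big((1+s)(1-\beta s)\big)^{1-\ell}(1-\beta)^{\ell-2}\le(1-\beta)^{\ell-2}.$$
Moreover $q_n^{1-\ell/p}\le q_n^{1-\ell/2}\le\beta^{(2-\ell)/4}$. The claim follows from $\beta^{1/4}<0.72<1-\beta$.

So the right side of the inequality in (7) is at most $\gamma\,q_n^{\ell/p}(1+q_{n-p})/(1+q_n)$ for a fixed $\gamma<1$. Multiply over $n_0\le n\le m-p$. The products telescope, giving
$$z_m^\ell\le C\gamma^m(d_{m-p+1}\cdots d_m)^{\ell/p}\le C\gamma^mz_{m-2p+1}^\ell.$$
Thus $a_{m-2p+2}+\dots+a_m\ge cm-C$. Finally, two applications of (6) give
$$\ell^2a_n\ge\sum_{i=n+4-4p}^{n+2-2p}a_i-C\ge cn-C'.\qquad∎$$

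This settles the case $\ell=p$. If $\ell<p$, put $A=C/(p-\ell)$, with $C$ from (6). Then
$$\ell(a_n-A)\ge\sum_{j\in W_n}(a_j-A),\qquad\ell(a_n+A)\le\sum_{j\in W_n}(a_j+A).$$
By Lemma 6, $a_n-A$ is eventually positive. Since $\ell\theta^n=\sum_{j\in W_n}\theta^j$, induction gives $a_n-A\ge c\theta^n$ and $a_n+A\le C\theta^n$. Theorem B follows. ∎

## 6. Expansion in the logarithmic metric

Write $D_*G(x)=|xG'(x)/G(x)|$. Let $A_n=(u_{n+1},u_n]$, and define the induced map $F=|g_n|$ on $A_n$. By (3), $F(A_n)\subset[0,u_{n+2-2p}]$. Derivatives of iterates of $F$ are taken along these branches.

**Lemma 7.** *There are $N_0$, $c_1>0$ and $\Lambda_1>1$ such that $D_*F^m(x)\ge c_1\Lambda_1^m$ whenever $x,\dots,F^{m-1}x\in(0,u_{N_0}]$ and $F^mx\ne0$.*

*Proof.* Let $\rho_{(s,t)}(x)=\frac1{x-s}+\frac1{t-x}$, and put $E_n=(0,z_{n-1})$. Define $\sigma=\rho_{E_n}$ on $A_n$. By Lemma 4(a), $\sigma(x)\asymp1/x$.

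Let $x\in A_n$ and $Fx\in A_j$. If $g_n(x)<0$, then $j\ge n+2-p$, so $z_{j-1}<d_n$. If $g_n(x)>0$, then $j\ge n+2-2p$, so $z_{j-1}<d_{n-p}$. In either case $g_nE_n=(-d_n,d_{n-p})$ contains whichever of $\pm E_j$ contains $g_n(x)$. Hence $\sigma(Fx)\ge\rho_{g_nE_n}(g_nx)$.

In (4), take $T=(0,z_{n-1}^\ell)$ and shrink $J$ to the point $x^\ell$. With $\xi=x/z_{n-1}\le\lambda$, we obtain
$$\frac{g_n'(x)\,\sigma(Fx)}{\sigma(x)}\ge e^{-\varepsilon_n}\frac{\ell(1-\xi)}{1-\xi^\ell}.$$
The last fraction is continuous and exceeds $1$ on $[0,\lambda]$. So the right side is at least some $\Lambda_1>1$ for all large $n$. ∎

**Lemma 8.** *There is $c_2>0$ such that, for large $n$, if $x\notin U_n$ first enters $U_n$ at time $j$, then $|Df^j(x)|\ge c_2u_n$.*

*Proof.* Put $V_j=(-u_{n-1},u_{n-1})$. For $i<j$, let $V_i$ be the component of $f^{-1}V_{i+1}$ containing $f^ix$.

Suppose that $0\in V_i$ for some $i<j$, and take the largest such $i$. Since $|f^ix|>u_n$, the map $f^{j-i}$ sends $[0,u_n]$ monotonically into $V_j$. As $z_n<u_n$, this forces $j-i\le S_n$. Lemma 2(a) excludes $j-i<S_n$, and $g_n(u_n)=u_{n+2-2p}\notin V_j$ excludes equality. Hence $f^j:V_0\to V_j$ is a diffeomorphism.

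Consider the pull-backs of $\operatorname{int}U_n$ along the same orbit. By Lemma 2(b), those with $i<j$ do not contain $\pm u_n$, so they are disjoint from $U_n$. Consequently they are pairwise disjoint. Since $u_n\le\lambda u_{n-1}$, Lemma 1(b) shows that $f^j$ maps an interval containing $x$ onto $U_n$ with uniformly bounded distortion. ∎

Fix $M>N\ge N_0$. We divide each orbit that avoids $0$ into *steps*, grouped into alternating phases.

- In an *outer phase*, each step applies $f$. The phase ends when the point is in $U_M$.
- In an *inner phase*, the step at a point of $\pm A_n$ applies $f^{S_n}$. The phase ends when the point is outside $U_N$.

We start with an outer phase, which may be empty. A phase may last forever. Let $t_i$ be the time elapsed after $i$ steps, and put $x_i=f^{t_i}x$.

**Lemma 9.** *If $M$ is sufficiently large given $N$, there are $c_0,C_0>0$ and $\Lambda>1$, independent of $x$, such that:*

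*(a) $D_*f^{t_j-t_i}(x_i)\ge c_0\Lambda^{j-i}$ for all $i\le j$.*

*(b) If $J\ni x_i$ is an interval with $r=|J|/|x_i|\le\eta_0$, then $f^{t_{i+1}-t_i}$ is a diffeomorphism on $J$ with distortion at most $e^{C_0r}$.*

*Proof.* Part (b) follows from $|f''/f'|\le C/|x|$ for outer steps, and from Lemma 4(b) for inner steps.

For (a), choose $M$ so large that $c_1\Lambda_1^{(M-N)/(4p)}\ge2/(c_2u_N)$. A complete inner phase has $m\ge(M-N)/(2p)$ steps. By Lemma 7, its $D_*$-derivative is at least $2\Lambda_1^{m/2}/(c_2u_N)$.

By Mañé's theorem, any $m$ consecutive outer steps have $D_*$-derivative at least $c_3\Lambda_3^m$, where $c_3>0$ and $\Lambda_3>1$ depend on $M$. A complete outer phase that follows an inner phase starts outside $U_N$. By Lemma 8, its $D_*$-derivative is also at least $c_2u_N$. For a small fixed $\alpha>0$, it is therefore at least
$$(c_2u_N)^{1-\alpha}(c_3\Lambda_3^m)^\alpha\ge\tfrac12c_2u_N\Lambda_3^{\alpha m}.$$

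Put $\Lambda=\min(\Lambda_1^{1/2},\Lambda_3^\alpha)$. A complete inner phase and the following complete outer phase together expand by at least $\Lambda^m$, where $m$ is their total number of steps. Every finite string of consecutive steps consists of such pairs and at most four other phases or parts of phases. Lemma 7 and Mañé's theorem apply to those. ∎

## 7. Proof of Theorem A

Objects associated with $\tilde f$ carry a tilde. We choose $\tilde u_n=h(u_n)$, and we use the same $N_0,N,M,\eta_0$ for both maps. Then $h$ carries $z_n,d_n$ to $\tilde z_n,\tilde d_n$, and conjugates $g_n,\pi_n,F$ to $\tilde g_n,\tilde\pi_n,\tilde F$.

Quasisymmetric homeomorphisms and their inverses are Hölder continuous, so condition 1 implies condition 2.

Condition 2 gives $\log(1/z_n)\asymp\log(1/\tilde z_n)$. By Theorem B, $\log(1/z_n)$ has order $n$, $n^2$ or $\theta^n$ according as $\ell>p$, $\ell=p$ or $\ell<p$. Since $\theta$ determines $\ell$, condition 3 follows.

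From now on we assume condition 3. We prove condition 1 in three steps.

### Step 1. Quasi-isometry

*There is $K$ such that, for all intervals $J\subset I\setminus\{0\}$,*
$$|hJ|_*\le K|J|_*+K,\qquad|J|_*\le K|hJ|_*+K.\tag{8}$$

Since $h$ is odd near $0$ and the two maps play symmetric roles, it suffices to prove the first inequality for $J\subset(0,1]$. If $\ell,\tilde\ell>p$, it follows from $h(Z_n)=\tilde Z_n$ and $a_n\asymp\tilde a_n\asymp1$.

Suppose $\ell=\tilde\ell$. By Theorem B, there is $K_0$ with $\tilde a_n\le K_0a_n$ for all $n\ge0$. The quantity
$$\Delta(J)=|hJ|_*-K_0|J|_*$$
is additive, and it is nonpositive on every tile. By Lemma 5 for both maps, there are $n_1$ and $C_1$ such that
$$\ell\,\Delta(J)\le\Delta(\pi_nJ)+C_1\qquad(J\subset Z_n,\ n\ge n_1).\tag{9}$$
Choose $H\ge C_1/(\ell-1)$ so that also $H\ge\tilde a_n$ for $n<n_1$.

Call a subinterval of a tile *anchored* if it shares an endpoint with that tile. If $J\subset Z_n$ is anchored, then $\pi_nJ$ consists of whole tiles and at most one anchored interval, all of smaller index. Induction using (9) gives $\Delta(J)\le H$ for all anchored $J$.

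An interval not contained in a single tile consists of whole tiles and at most two anchored intervals. It therefore has $\Delta\le2H$. A second induction using (9) gives $\Delta\le2H$ for intervals contained in a single tile. This proves (8).

### Step 2. Uniform continuity

*For every $\varepsilon>0$ there is $\delta>0$ such that $|J|_*\ge\varepsilon$ implies $|hJ|_*\ge\delta$. The same holds for $h^{-1}$.*

We may assume that $J\subset(0,1]$ and $|J|_*=\varepsilon$. Choose $k$ with $2Kc_1^{-1}\Lambda_1^{-k}<\varepsilon/3$. By compactness, we may also assume that $J\subset(0,u_{N_0+2pk}]$. The first $k$ iterates of $J$ under $F$ then stay in $[0,u_{N_0}]$. In this step, constants may depend on $\varepsilon$ but not on $J$.

We first find a point $x$ in the logarithmic middle third of $J$ such that
$$F^jx\in A_{n_j}\quad\text{and}\quad F^{j+1}x\ge c\,d_{n_j}\qquad(0\le j<k).\tag{10}$$
Let $Y\subset(0,u_{N_0}]$ be any interval with $|Y|_*=\nu<\log(1/\lambda)$. It contains at most one of the points $z_n$ and at most one of the points $u_n$. Cut $Y$ at these points, and let $Y'$ be the logarithmic middle third of the longest piece.

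Then $Y'$ lies in a single $A_n$. Its logarithmic length and its logarithmic distance from $z_n$ are both at least $\nu/9$. By Lemma 4(b), $F\ge c(\nu)d_n$ on $Y'$. By Lemma 7, $|FY'|_*\ge c_1\nu/9$. Applying this construction $k$ times in succession and pulling back gives (10).

Now put $Y_k=[e^{-2K}F^kx,F^kx]$. By (3), each monotone branch of $F$, extended to its endpoints, maps onto an interval $[0,u_m]$. Hence $Y_k$ pulls back along the orbit of $x$ to intervals $Y_j\subset\overline{A_{n_j}}$ containing $F^jx$. Lemma 7 gives
$$|Y_j|_*\le2Kc_1^{-1}\Lambda_1^{j-k}.$$
In particular $Y_0\subset J$. Together with (10), this bound also shows that $F\ge c\,d_{n_j}$ on the interior of $Y_j$.

By (8), $\tilde F\ge c\,\tilde d_{n_j}$ on the interior of $hY_j$. There (5) yields
$$D_*\tilde F\le C\big(1+\tilde d_{n_j}/\tilde F\big)\le C'.$$
Finally, $|Y_k|_*=2K$ and (8) give $|hY_k|_*\ge1$. Therefore $|hJ|_*\ge|hY_0|_*\ge(C')^{-k}$. Interchanging the two maps proves the statement for $h^{-1}$.

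### Step 3. Quasisymmetry

Let $J^-=[x-r,x]$ and $J^+=[x,x+r]$ lie in $I$, and put $J=J^-\cup J^+$. We must show that $|hJ^-|\asymp|hJ^+|$. By continuity, we may assume that the orbit of $x$ avoids $0$.

The times $t_i$ of §6 are the same for $x$ and $hx$. Put
$$J_i=f^{t_i}J,\qquad r_i=\frac{|J_i|}{|x_i|},\qquad\tilde r_i=\frac{|hJ_i|}{|hx_i|}.$$
Fix a small $\eta\in(0,\eta_0]$, and let $k$ be the first index with $\max(r_k,\tilde r_k)>\eta$. It exists, since otherwise $J$ would be a homterval by Lemma 9(b).

*Distortion up to time $t_k$.* We claim that $f^{t_k}$ has distortion at most $2$ on $J$. We show by downward induction that
$$r_i\le2c_0^{-1}\Lambda^{i-k+1}\eta\qquad(0\le i<k).$$
Suppose this holds for the indices between $i+1$ and $k-1$. Since $r_i\le\eta$, we get $\sum_{j=i}^{k-1}r_j\le C\eta$. For small $\eta$, Lemma 9(b) then bounds the distortions of $f^{t_{k-1}-t_i}$ and $f^{t_k-t_i}$ on $J_i$ by $2$. Lemma 9(a) now gives
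$$\eta\ge r_{k-1}\ge\tfrac12c_0\Lambda^{k-1-i}r_i,$$
which completes the induction. The case $i=0$ proves the claim. In the same way, $\tilde f^{t_k}$ has distortion at most $2$ on $hJ$.

It remains to compare the $h$-images of $L^\pm=f^{t_k}J^\pm$. Each $L^\pm$ has length at least $|J_k|/3$.

*Comparison at time $t_k$.* By Step 2 for $h^{-1}$, if $r_k$ is small then so is $\tilde r_k$. Hence $r_k\ge\eta'$ for a fixed $\eta'>0$. Let $R=\max_{y\in J_k}|y|$. Then $R\le(1+1/\eta')|J_k|$, so $|L^\pm|\ge\varepsilon R$ for a fixed $\varepsilon>0$.

Each $L^\pm$ therefore contains an interval $Y$ of length at least $\varepsilon R/4$ on which $\varepsilon R/4\le|y|\le R$. Since $|Y|_*\ge\varepsilon/4$, Step 2 gives $|hY|_*\ge\delta$. By (8) and the oddness of $h$ near $0$, we have $|h|\asymp h(R)$ on $Y$. Thus
$$c\,h(R)\le|hL^\pm|\le|h([-R,R])|\le C\,h(R).$$
So $|hL^-|\asymp|hL^+|$. Pulling back by $\tilde f^{t_k}$ gives $|hJ^-|\asymp|hJ^+|$, with constants independent of $x$ and $r$. This proves Theorem A. ∎
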